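# Sharp interface limit of the Otto–E model for incompressible mixtures: a variational approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a binary mixture in which each species follows its own Darcy law and the volume fractions add up to one. Otto and E showed formally in 1997 that thin interfaces in this model move by a combination of diffusion and convection, and by the Hele-Shaw law alone in the deep quench. We prove this in dimensions two and three for the constrained Wasserstein minimizing movements of the model, as long as the limit evolution is smooth. The result covers unequal mobilities, every subcritical temperature including zero, and both the Dirichlet and the de Gennes gradient energies. The convergence has an algebraic rate. No convergence of the energies is assumed at positive times, and the time step need not be related to the interface width.

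**Keywords.** Degenerate Cahn–Hilliard systems, Wasserstein gradient flows, sharp interface limit, Muskat problem, minimizing movement scheme

**AMS subjects classification.** 35K65, 35B25, 35R35, 49Q22, 76D27

## 1. Introduction

### 1.1. Equations for an incompressible binary mixture

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be smooth, bounded and convex. It is filled by two species with volume fractions $c_1=c$ and $c_2=1-c$, and with mobilities $m_1,m_2>0$. The model of E and Palffy-Muhoray [9] and of Otto and E [17] is
$$
\partial_tc_i=\operatorname{div}(m_ic_i\nabla w_i),\qquad c_1+c_2=1,\qquad w_1-w_2=\frac{\delta E}{\delta c},\tag{1.1}
$$
with no-flux and natural boundary conditions. The total flux is divergence free but need not vanish, so the model is nonlocal.

The bulk part of the energy is the Flory–Huggins density
$$
F(c)=b\,c_1c_2+\theta_1c_1\log c_1+\theta_2c_2\log c_2,\qquad 2b>(\sqrt{\theta_1}+\sqrt{\theta_2})^2 .
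$$
Either $\theta_1,\theta_2>0$ (*positive temperature*) or $\theta_1=\theta_2=0$ (*deep quench*). We subtract from $F$ its common tangent, which does not affect the dynamics. Then $F$ has exactly two zeros $c^-<c^+$, and it is bounded below by a positive multiple of the squared distance to them. The zeros lie in $(0,1)$ at positive temperature, and they are $0$ and $1$ in the deep quench. We set
$$c_1^\pm=c^\pm,\qquad c_2^\pm=1-c^\pm,\qquad j=c^+-c^-.$$

To treat the two usual gradient terms together, we write $c=\gamma(u)$ with $u\in H^1(\Omega;[0,1])$, where
$$\gamma(u)=u\quad\text{(Dirichlet)}\qquad\text{or}\qquad\gamma(u)=\sin^2(\pi u/2)\quad\text{(de Gennes)}.$$
In the second case $|\nabla u|^2=|\nabla c|^2/(\pi^2c_1c_2)$. With $f=F\circ\gamma$, the energy is
$$
E(u)=\int_\Omega e,\qquad e=\frac\varepsilon2|\nabla u|^2+\frac{f(u)}\varepsilon .
$$
Let $u^\pm=\gamma^{-1}(c^\pm)$. Put $g=\sqrt{2f}$ on $[u^-,u^+]$ and $g=0$ elsewhere. The surface tension is $\sigma=\int_0^1g$.

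We call the deep quench with $\gamma(u)=u$ the *obstacle case*. In all the other cases, $g$ is Lipschitz, and on $[u^-,u^+]$ it is comparable to the distance to $\{u^-,u^+\}$.

### 1.2. The limit free boundary problem

Consider a smooth family of closed hypersurfaces $\Gamma(t)\subset\Omega$, $t\in[0,T]$, separating two nonempty phases $\Omega^\pm(t)$. The hypersurfaces may have several components. Let $n$ be the outer normal of $\Omega^+$, $V$ the velocity along $n$, and $\kappa=\operatorname{div}_\Gamma n$. We write
$$\chi=\mathbf 1_{\Omega^+},\qquad c_i^*=c_i^+\chi+c_i^-(1-\chi),\qquad G_i(t)=\overline{\{c_i^*(t)>0\}} .$$

**Definition 1.1 (Smooth solution).** The family $\Gamma$ is a smooth solution if there are continuous functions $P_i$ on $G_i$ with the following properties. Their restrictions $P_i^\pm$ to the phases contained in $G_i$ are harmonic and smooth in $(t,x)$ up to the boundary. Their normal derivatives vanish on $\partial\Omega\cap G_i$. On $\Gamma(t)$,
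$$
(c_i^+-c_i^-)V=-m_i\big(c_i^+\partial_nP_i^+-c_i^-\partial_nP_i^-\big)\quad(i=1,2),\qquad j\,(P_1-P_2)=\sigma\kappa .\tag{1.2}
$$
Terms with $c_i^\pm=0$ are omitted.

In the deep quench, (1.2) is the two-phase Hele-Shaw, or Muskat, problem with surface tension and viscosities $1/m_i$. Its local solvability is treated in [18]. At positive temperature, (1.2) is a Mullins–Sekerka problem coupled to a Darcy flow. As is customary for such limits, we take the smooth solution as given.

### 1.3. Minimizing movement scheme and main result

For two states of equal mass, let
$$\mathbf W^2(u,u')=\sum_{i=1}^2\frac1{m_i}W_2^2(c_i,c_i'),$$
where $W_2$ is the quadratic Wasserstein distance. System (1.1) is the gradient flow of $E$ for $\mathbf W$. Given $\tau>0$ and $u^0$, the scheme of [13] reads
$$
u^{n+1}\in\operatorname{Argmin}\Big\{E(u)+\frac{\mathbf W^2(u,u^n)}{2\tau}\ :\ u\in H^1(\Omega;[0,1]),\ \int\gamma(u)=\int\gamma(u^0)\Big\}.\tag{1.3}
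$$
Minimizers exist by the direct method, and any choice among them is allowed.

**Theorem 1.2.** *Let $\Gamma$ be a smooth solution on $[0,T]$. There exist $C,\alpha,\eta_*>0$, depending only on this solution and on $\Omega,F,\gamma,m_1,m_2$, such that the following holds. If*
$$
\eta:=\big(E(u^0)-\sigma|\Gamma(0)|\big)_++\|\gamma(u^0)-c_1^*(0)\|_{L^1}+\varepsilon+\tau\le\eta_*,
$$
*then every solution of (1.3) satisfies*
$$
\max_{n\tau\le T}\Big(\|\gamma(u^n)-c_1^*(n\tau)\|_{L^1}+\big|E(u^n)-\sigma|\Gamma(n\tau)|\big|\Big)\le C\eta^\alpha .
$$

A *minimizing movement* is a limit, in $L^1(\Omega)$ at each time, of the piecewise constant interpolants of (1.3) along a sequence $\tau\to0$. For $\gamma(u)=u$, the global weak solutions of (1.1) constructed by Cancès, Matthes and Nabet [6] are of this kind.

**Corollary 1.3.** *Every minimizing movement satisfies the same estimate for all $t\in[0,T]$, with $\tau$ removed from $\eta$. In particular, if the concentrations and the energies converge at $t=0$ as $\varepsilon\to0$, then they converge uniformly on $[0,T]$.*

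The exponent $\alpha$ that we obtain depends on $T$ and is not claimed to be optimal. We make no statement about weak solutions that are not limits of the scheme.

### 1.4. Goal and positioning of the paper

Our goal is to justify the interfacial dynamics that Otto and E [17] derived by formal arguments. Their main conclusion was that (1.1) has a convective mechanism which survives the deep quench, whereas the local model of de Gennes slows down to surface diffusion. Weak solutions at fixed $\varepsilon$ were later constructed in [6] and, for the de Gennes energy, in [5]. To our knowledge, the limit $\varepsilon\to0$ had not been established for (1.1) at any temperature.

The closest rigorous results concern other equations. With constant mobility and no convection, Alikakos, Bates and Chen [2] proved convergence to smooth Mullins–Sekerka flows for data prepared by an asymptotic expansion. Chen [7] obtained varifold limits for general data. Kroemer and Laux [14] derived the one-phase Hele-Shaw flow from a Cahn–Hilliard equation whose mobility vanishes in one phase. Jacobs, Kim and Mészáros [12] derived the Muskat problem from a Wasserstein scheme for the heat content. Both [12] and [14] assume that the energies converge along the evolution. In Theorem 1.2 this is a conclusion.

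We use several known tools.

- The relative energy is that of Fischer, Laux and Simon [11].
- Separate lower bounds on speed and slope go back to Sandier and Serfaty [19].
- Discarding times of large dissipation and comparing with a perturbed graph appear in the weak–strong uniqueness proof for the Mullins–Sekerka flow by Fischer, Hensel, Laux and Simon [10].
- We obtain the potentials $w_i$ by linearizing the scheme with Kantorovich potentials. This follows Maury, Roudneff-Chupin and Santambrogio [16] and, for several species under a volume constraint, Cancès, Gallouët and Monsaingeon [4].
- In the obstacle case we use the flow interchange of [15], with a linear flow that preserves the constraint as in [4, 6].
- Our truncations around medians are in the spirit of the Poincaré inequality of [8].

Three difficulties have to be overcome. First, the mobilities degenerate, so $w_i$ may be very large on small regions cut off from the rest of a phase. Second, a divergence-free flow stretches the transition layer. This creates an error of first order, which is known to spoil convergence in other models [1]. Third, at positive temperature the $P_i$ have a kink on $\Gamma$, and the kink must be moved to the actual interface. We select its position by a minimization, so that it never has to be differentiated in time.

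Section 2 contains the estimates at a fixed time and the construction of a modulated energy. In Section 3 we derive the Euler–Lagrange equations and bound the dissipation from below. Section 4 sums the resulting one-step inequality.

## 2. Estimates at a fixed time

We write $A\lesssim B$ or $A=O(B)$ when the constant depends only on the data listed in Theorem 1.2. All states satisfy $E(u)\lesssim1$. We denote by $[z]_M$ the truncation of $z$ to $[-M,M]$, and by $z_\pm\ge0$ its positive and negative parts.

### 2.1. Extension of the smooth solution

Fix a small $r_0>0$. Let $s$ be a smooth function on $[0,T]\times\overline\Omega$, positive exactly in $\Omega^+$, such that $\{|s|<3r_0\}\Subset\Omega$ is a tubular neighbourhood of $\Gamma$ in which $s$ is the signed distance. Parametrizing $\Gamma(t)$ over $\Gamma_0=\Gamma(0)$ and following the normals gives coordinates $(y,s)$. The *column* over $y$ is $\{y\}\times(-2r_0,2r_0)$, and integrals in $ds$ are taken over it.

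Let $\zeta,\zeta_1$ be smooth even functions with values in $[0,1]$ and support in $(-2r_0,2r_0)$. We require that $1-\zeta(s)$ be comparable to $s^2$ on the range of $s$, and that $\zeta_1=1$ on $[-r_0,r_0]$. Set
$$\xi=\zeta(s)\nabla s,\qquad p_0=-\sigma\operatorname{div}\xi .$$
Then $p_0=\sigma\kappa$ on $\Gamma$, and $\int\chi p_0=\sigma|\Gamma|$.

By (1.2), $\int_\Gamma V=0$. In the deep quench each component of $\Omega\setminus\Gamma$ keeps its volume. Starting from the innermost components, it follows that $V$ then has zero mean on each component of $\Gamma$. In the deep quench, let $\Pi$ be the solution of $\Delta_\Gamma\Pi=V$ with zero mean on each component. At positive temperature, let $\Pi=0$. In normal coordinates over $\Gamma(t)$, with Jacobian $\mathcal J$, define
$$B=\mathcal J^{-1}\big(-\zeta_1V\,\partial_s+\zeta_1'\,\nabla_\Gamma\Pi\big).$$
Then $B\cdot n=V$ on $\Gamma$, and $\operatorname{div}B=0$ in $\{|s|\le r_0\}$. In the deep quench, $\operatorname{div}B=0$ everywhere. The operator $\mathcal L\varphi=\partial_t\varphi+\operatorname{div}(\varphi B)$ satisfies
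$$
\frac{d}{dt}\int\chi\varphi=\int\chi\,\mathcal L\varphi,\qquad \mathcal L\varphi=O(|s|)\ \text{ if $\varphi$ is smooth and vanishes on every }\Gamma(t).\tag{2.1}
$$

We extend $P_i^\pm$ smoothly to $[0,T]\times\overline\Omega$, with zero normal derivative on $\partial\Omega$. In the deep quench we take $P_i^+=P_i^-$. In all cases $P_i^+-P_i^-=\nu_is$ with $\nu_i$ smooth. Put
$$\nu=j(\nu_1-\nu_2),\qquad\Lambda=1+\|\nu\|_\infty,\qquad p_1=j(P_1^--P_2^-)-\Lambda s-p_0 .$$
By (1.2), $p_1$ vanishes on $\Gamma$.

### 2.2. The relative energy

To a state $u$ we attach
$$
U=\frac{c-c^-}{j},\qquad\phi=\frac1\sigma\int_0^ug\ \in[0,1],\qquad\mathfrak d=\sqrt\varepsilon\,|\nabla u|-\frac{g(u)}{\sqrt\varepsilon},\qquad\mathbf n=\frac{\nabla u}{|\nabla u|}.
$$
Where $\nabla u=0$, $\mathbf n$ is any unit vector. Since $\int f(u)\lesssim\varepsilon$, every Lipschitz function of $u$ that vanishes at $u^\pm$ is $O(\sqrt\varepsilon)$ in $L^2$. In particular,
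$$\|U-\phi\|_{L^2}+\|\phi(1-\phi)\|_{L^2}\lesssim\sqrt\varepsilon .\tag{2.2}$$

The relative energy is $\mathcal E(t,u)=\mathcal E_1+\mathcal E_2$, where
$$
\mathcal E_1=E(u)-\sigma\int\xi\cdot\nabla\phi=E(u)-\int\phi\,p_0,\qquad\mathcal E_2=\int|\phi-\chi|\,|s| .
$$
We have $e-\sigma|\nabla\phi|\ge\mathfrak d^2/2$ and $2(1-\xi\cdot\mathbf n)=|\mathbf n-\xi|^2+1-|\xi|^2$. Therefore
$$
\int\Big(e-\sigma|\nabla\phi|+\mathfrak d^2+\big(|\mathbf n-\xi|^2+s^2\big)e\Big)\lesssim\mathcal E_1,\qquad\|\phi-\chi\|_{L^1}^2\lesssim\mathcal E_2 .\tag{2.3}
$$
The second bound uses $(\int|\phi-\chi|\,ds)^2\le4\int|\phi-\chi||s|\,ds$ on each column.

### 2.3. The height of the interface

Define on $\Gamma_0$ the excess, the height and the defect of a column:
$$
X=\int(e-\sigma\partial_s\phi)\,ds,\qquad h=\int(\chi-\phi)\,ds,\qquad a=\int|\phi-\mathbf 1_{s>h}|\,ds .
$$
Then $\int X\,dy\lesssim\mathcal E_1$ by (2.3), and $\int e\,ds\le\sigma+X$.

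For small $\ell$, cover $\Gamma_0$ by balls $\Sigma_l$ of radius $\ell$ whose triples have bounded overlap. Take a subordinate smooth partition of unity $(\omega_l)$ with $|\nabla\omega_l|\lesssim1/\ell$ and $\int\omega_l\gtrsim\ell^{d-1}$. Set
$$h_\ell=\sum_l\omega_l\,\frac{\int\omega_lh}{\int\omega_l},\qquad X_l=\int_{3\Sigma_l}X .$$

**Lemma 2.1.**

1. *One has $\|h\|_{L^2}^2\lesssim\mathcal E_2$. If $X_l\lesssim\ell^{d-1}$, then*
$$\sup_{\Sigma_l}|\nabla h_\ell|^2\lesssim\ell^{1-d}X_l,\qquad\int_{\Sigma_l}|h-h_\ell|^2\lesssim\ell^2X_l .$$
2. *One has $a\le2a_*+6\int\phi(1-\phi)\,ds$, where $a_*$ vanishes on $\{X\le\sigma/2\}$ and satisfies $\|a_*\|_{L^2}\lesssim\mathcal E_1$ and $\|a_*\|_{L^1}\lesssim\mathcal E_1^{3/2}$.*

*Proof.* The bound on $h$ follows from the column inequality after (2.3). The tangential part of $\nabla\phi$ has squared length at most $2|\nabla\phi|(|\nabla\phi|-\partial_s\phi)$. Hence $|\nabla h|\lesssim\sqrt X+X$, and under our assumption
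$$\int_{3\Sigma_l}|\nabla h|\lesssim(\ell^{d-1}X_l)^{1/2}.$$
Since $\dim\Gamma_0\le2$, the space $W^{1,1}$ embeds in $L^2$. The Poincaré–Sobolev inequality on $3\Sigma_l$ gives both estimates in 1.

For 2, set
$$a_*=\min_{|z|\le2r_0}\Big(\int_{s<z}(3\phi-2)_+\,ds+\int_{s>z}(1-3\phi)_+\,ds\Big).$$
We have $a\le2\int|\phi-\mathbf 1_{s>z}|\,ds$ for every $z$. Moreover $\phi\le(3\phi-2)_++3\phi(1-\phi)$, and the same holds with $1-\phi$ in place of $\phi$. This proves the bound on $a$.

If $X\le\sigma/2$, the total decrease of $\phi$ along the column is at most $1/4$. Choosing $z=\inf\{s:\phi>2/3\}$, or $z=2r_0$ if this set is empty, shows that $a_*=0$. In general $a_*+|\nabla a_*|\lesssim1+X$. Thus $\|a_*\|_{W^{1,1}}\lesssim\int X\lesssim\mathcal E_1$. We conclude by the Sobolev embedding and the bound $|\{X>\sigma/2\}|\lesssim\mathcal E_1$. ∎

### 2.4. The modulated energy

For $H\in H^1(\Gamma_0)$ with $|H|\le r_0$, let
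$$Y=s-\zeta_1(s)H(y),\qquad\chi_Y=\mathbf 1_{Y>0}.$$
In the columns, $\chi_Y=\mathbf 1_{s>H}$. Define
$$
\mathcal R(t,u,H)=\int\big((\nu+\Lambda)(1-U)Y_++\Lambda UY_-\big),\qquad\mathcal K(\rho)=\big\{H:\ |H|\le r_0,\ \|H\|^2_{H^1}\le K\rho\big\}.
$$
The set $\mathcal K(\rho)$ is compact in $L^2$, so $\mathcal R$ attains its minimum on it. The next lemma shows that a minimizer locates the interface up to an error $\rho$, whereas $\Gamma$ does so only up to $\sqrt\rho$.

**Lemma 2.2.** *The constant $K$ can be chosen so that the following holds. If $\rho$ is small, $\mathcal E(t,u)\le\rho$ and $\varepsilon^{1/4}\le\rho$, then every minimizer $H$ of $\mathcal R(t,u,\cdot)$ on $\mathcal K(\rho)$ satisfies $\|U-\chi_Y\|_{L^1}\lesssim\rho$.*

*Proof.* Take $\ell=\sqrt\rho$. Since $d\le3$, all the balls satisfy $X_l\lesssim\ell^{d-1}$. Lemma 2.1 gives $\|h_\ell\|_{H^1}^2\lesssim\rho$ and $\|h-h_\ell\|_{L^2}\lesssim\rho$. Hence $H_0=[h_\ell]_{r_0}$ belongs to $\mathcal K(\rho)$ for $K$ large, and
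$$\|h_\ell-H_0\|_{L^2}\lesssim\|h_\ell\|_{L^4}^2\lesssim\rho .$$
By Lemma 2.1 and (2.2), the function $a_0=\int|U-\mathbf 1_{s>H_0}|\,ds$ satisfies $\|a_0\|_{L^2}\lesssim\rho$.

Up to a positive smooth factor, the contribution of a column to $\mathcal R$ has derivative
$$\int\big(\Lambda U\mathbf 1_{s<H}-(\nu+\Lambda)(1-U)\mathbf 1_{s>H}\big)\zeta_1\mathcal J\,ds$$
with respect to $H(y)$. Replacing $U$ by $\mathbf 1_{s>H_0}$ changes this by $O(a_0)$. What remains is the integral from $H_0$ to $H$ of a function bounded below by a positive constant. Consequently,
$$0\ge\mathcal R(H)-\mathcal R(H_0)\ge C^{-1}\|H-H_0\|_{L^2}^2-C\|a_0\|_{L^2}\|H-H_0\|_{L^2}.$$
So $\|H-H_0\|_{L^2}\lesssim\rho$, which proves the claim in the columns. Outside them we use $\mathcal E_2\le\rho$ and (2.2). ∎

Extend $U-\chi$ by zero and let $\mathcal N=\|U-\chi\|^2_{H^{-4}(\mathbb R^d)}$. Then $\mathcal N\lesssim\mathcal E_2+\varepsilon$. The modulated energy is
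$$
\mathcal G(t,u,H)=E(u)-\int Up_0-\int(U-\chi)p_1+\mathcal R(t,u,H)+A\,\mathcal N .\tag{2.4}
$$

**Lemma 2.3.** *The constant $A$ can be chosen so that, whenever $\mathcal E(t,u)$ is small enough and $|H|\le r_0$,*
$$\mathcal E(t,u)\lesssim\mathcal G(t,u,H)+C\sqrt\varepsilon,\qquad\mathcal G(t,u,0)\lesssim\mathcal E(t,u)+\sqrt\varepsilon .$$

*Proof.* Replace $U$ by $\phi$ using (2.2), and recall that $p_1=O(|s|)$. This gives the second inequality, and also
$$\mathcal G\ge\mathcal E_1-C\mathcal E_2+A\mathcal N-C\sqrt\varepsilon .$$
It remains to show that, for each $\delta>0$ and for $\mathcal E$ small depending on $\delta$,
$$\mathcal E_2\le\delta\mathcal E+C_\delta(\mathcal N+\sqrt\varepsilon).\tag{2.5}$$

On $\{|s|>r_0\}$, the function $z=(2|\phi-\chi|-1)_+$ has $W^{1,1}$ norm $O(\mathcal E)$, and it is nonzero on a set of measure $O(\mathcal E)$. Its integral there is therefore $O(\mathcal E^{1+1/d})$. Since $|\phi-\chi|\le z+2\phi(1-\phi)$, Lemma 2.1 yields
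$$\mathcal E_2\lesssim\|h\|_{L^2}^2+\|a\|_{L^1}+\mathcal E^{1+1/d}+\sqrt\varepsilon\lesssim\|h\|_{L^2}^2+\mathcal E^{1+1/d}+\sqrt\varepsilon .$$
If $\mathcal E\le\ell^2$, then $\|h-h_\ell\|_{L^2}^2\lesssim\ell^2\mathcal E$. Up to $O(\mathcal E_2)$, each $\int\omega_lh$ is the integral of $\chi-\phi$ against a smooth function, as one sees by inserting $\zeta_1(s)$. Hence $\|h_\ell\|_{L^2}^2\le C_\ell(\mathcal N+\mathcal E^2+\varepsilon)$. Choosing $\ell$ small gives (2.5). ∎

## 3. The Euler–Lagrange equations and bounds on the potentials

In this section $u$ minimizes $E+\mathbf W^2(\cdot,\bar u)/(2\tau')$ for some state $\bar u$ and some $\tau'>0$. We fix $t$ and a function $H$ with $|H|\le r_0$. We assume that, for a sufficiently small $\rho$,
$$
\mathcal E(t,u)+\|U-\chi_Y\|_{L^1}+\|H\|_{H^1}^2+\varepsilon^{1/4}\lesssim\rho .\tag{3.1}
$$
The comparison potentials are
$$Q_1=P_1^-+\nu_1Y_++\frac\Lambda j(Y-s),\qquad Q_2=P_2^-+\nu_2Y_+ .$$
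They are bounded in $H^1\cap L^\infty$, and
$$
\nabla Q_i=\chi_Y\nabla P_i^++(1-\chi_Y)\nabla P_i^-+O(|H|+|\nabla H|),\tag{3.2}
$$
$$
Q:=j(Q_1-Q_2)=p_0+p_1+(\nu+\Lambda)Y_+-\Lambda Y_- .\tag{3.3}
$$
Our aim is the following lower bound on $\mathcal D=\mathbf W^2(u,\bar u)/\tau'^2$.

**Proposition 3.1.** *Under (3.1),*
$$
\frac{\mathcal D}2\ge\sum_i\frac{m_i}2\int c_i|\nabla Q_i|^2+\int U\operatorname{div}(QB)-\int U\mathcal Lp_0-C\rho|\log\rho| .
$$

The right-hand side is bounded, so we may assume throughout the section that $\mathcal D\lesssim1$.

### 3.1. The discrete potentials

Let $\mathbb T=e\,I-\varepsilon\nabla u\otimes\nabla u$.

**Lemma 3.2.** *There are Lipschitz functions $w_1,w_2$ with $\sum_im_i\int c_i|\nabla w_i|^2=\mathcal D$ such that $\mu=w_1-w_2$ satisfies*
$$\operatorname{div}\mathbb T=\mu\nabla c\quad\text{in the sense of distributions},\tag{3.4}$$
$$
\int\Big(\varepsilon\nabla u\cdot\nabla\big(v(u)\vartheta\big)+\frac{f'(u)}\varepsilon v(u)\vartheta\Big)=\int\mu\,\gamma'(u)v(u)\vartheta\tag{3.5}
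$$
*for every Lipschitz $\vartheta$ on $\Omega$ and every Lipschitz $v$ vanishing outside $(u^-,u^+)$.*

*Proof.* Let $\mathcal P$ be the set of pairs $(\varphi_1,\varphi_2)$ of maximizers in the Kantorovich dual problems from $c_i$ to the $i$-th concentration of $\bar u$, for the cost $|x-x'|^2/2$. We require them to be $\operatorname{diam}(\Omega)$-Lipschitz and to vanish at a fixed point. This set is nonempty, convex and compact in the uniform norm. Each $\int c_i|\nabla\varphi_i|^2$ equals the corresponding squared distance $W_2^2$ [20, Ch. 1].

Consider the variations $u_\lambda=(u+\lambda z)\circ(\mathrm{id}+\lambda B')^{-1}$, where $B'\in C_c^\infty(\Omega;\mathbb R^d)$ and $z$ is a finite sum of terms $v(u)\vartheta$. They take values in $[0,1]$ for small $|\lambda|$. The energy has a derivative $\delta E$ at $\lambda=0$, and the concentration has the $L^1$ derivative
$$\delta c=\gamma'(u)z-B'\cdot\nabla c .$$
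By (3.1), $\phi$ is not constant, so some variation has $\int\delta c\ne0$. Hence a variation with $\int\delta c=0$ can be corrected by $o(\lambda)$ so as to preserve the mass exactly.

By duality, the increment of $W_2^2/2$ is at most $\int\varphi_i^\lambda(c_{i,\lambda}-c_i)$, where $\varphi_i^\lambda$ is a potential for the perturbed state. Along a sequence $\lambda\downarrow0$, these potentials converge uniformly to an element of $\mathcal P$. Minimality of $u$ gives, for that element,
$$\delta E+\int\Big(\frac{\varphi_1}{m_1\tau'}-\frac{\varphi_2}{m_2\tau'}\Big)\delta c\ge0 .$$
The left-hand side is linear in the variation and affine in $\varphi$. On a finite-dimensional space of variations with $\int\delta c=0$, the separation theorem provides one $\varphi\in\mathcal P$ for which it vanishes identically. By compactness of $\mathcal P$, one $\varphi$ works for all such variations.

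Set $w_i=-\varphi_i/(m_i\tau')$, and add to $w_1$ the Lagrange multiplier of the mass. Then $\delta E=\int\mu\,\delta c$ for all variations, which is (3.4)–(3.5). ∎

We will use repeatedly that
$$g(u)^2\lesssim c_1c_2,\qquad\int g(u)^2\lesssim\varepsilon,\qquad\int c_1c_2|\nabla\mu|^2\lesssim1 .\tag{3.6}$$

### 3.2. Truncation of the potentials

In the deep quench, let $k=1$. At positive temperature, let $k=k(u)$ be a smooth cutoff equal to $1$ near $[u^-,u^+]$ and to $0$ near $0$ and $1$. On $\{k<1\}$ we have $\nabla\phi=0$ and $f\gtrsim1$. Hence $|\nabla u|\lesssim e$ there, and $\int|\nabla k|\lesssim\rho$ by (2.3). The weights
$$\bar c_i=k\big(c_i^+\phi+c_i^-(1-\phi)\big)$$
satisfy, in all cases,
$$0\le\bar c_i\lesssim c_i,\qquad\|c_i-\bar c_i\|_{L^2}\lesssim\sqrt\varepsilon .\tag{3.7}$$

**Lemma 3.3.** *Each component of $G_i$ contains an open set $O$, depending only on $\Gamma(t)$ and with $|O|\gtrsim1$, such that the following holds. Given $z\in H^1\cap L^\infty$, choose a median of $z$ on each $O$. There is a smooth $\psi$, equal to that median near the corresponding component and bounded by the largest of their moduli, such that*
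$$\int(z-\psi)^2\big(\bar c_i+|\nabla\phi|\big)\lesssim S:=\int c_i|\nabla z|^2+\rho\|z\|_\infty^2,\qquad\int\bar c_i|\nabla\psi|\lesssim\rho\|z\|_\infty .$$

*Proof.* Build $\psi$ from fixed cutoffs around the components, with disjoint supports. Then $\nabla\psi$ is supported at a positive distance from $G_i$, where $\int\bar c_i\lesssim\rho$. This gives the second estimate. Let $\tilde z=z-\psi$.

One of $k\phi$ and $k(1-\phi)$ is $O(\bar c_i)$, and its gradient is $\pm\nabla\phi+O(|\nabla k|)$. Replacing $|\nabla\phi|$ by $\xi\cdot\nabla\phi$ and integrating by parts, we get
$$\int\tilde z^2|\nabla\phi|\lesssim S+\int\bar c_i\tilde z^2 .\tag{3.8}$$
It remains to bound the last integral.

At positive temperature, take $O=\Omega$. The functions $k\tilde z_\pm^2$ vanish on half of $\Omega$, so the $L^1$ Poincaré inequality gives
$$\int k\tilde z^2\lesssim\rho\|z\|_\infty^2+\int k|\tilde z||\nabla z| .$$
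Young's inequality concludes.

In the deep quench, (3.8) bounds $\bar c_i\tilde z^2$ in $W^{1,1}$. By the Sobolev inequality,
$$\int_{|s|\le r}\bar c_i\tilde z^2\lesssim r^{1/d}\Big(S+\int\bar c_i\tilde z^2\Big).$$
Fix $r$ so small that the last term can be absorbed. The part of $\{|s|>r\}$ outside $G_i$ contributes $O(\rho\|z\|^2_\infty)$. Let the sets $O$ be the components of the remaining part. There $\int_O|\nabla\bar c_i|\lesssim\rho$ by (2.3), and we apply the Poincaré inequality to $\bar c_i\tilde z_\pm^2$ as above. ∎

Set $q_i=w_i-Q_i$ and $D=\sum_im_i\int c_i|\nabla q_i|^2$. Note that $D\lesssim1$.

**Lemma 3.4.** *After adding the same constant to $w_1$ and $w_2$, there is $M_0\lesssim1$ such that*
$$\int_{|q_i|>M}\big(c_i+|\nabla\phi|\big)\lesssim\frac D{M^2}+\rho\qquad\text{for all }M\ge2M_0 .\tag{3.9}$$

*Proof.* It suffices to show that $|q_i|\le M_0$ on more than half of each $O$. Indeed, Lemma 3.3 for $z=[q_i]_M$ then has $|\psi|\le M/2$, and (3.9) follows with (3.7).

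The function $\bar w=c_1w_1+c_2w_2$ satisfies
$$\nabla\bar w=\operatorname{div}\mathbb T+\sum_ic_i\nabla w_i .$$
Fix a small $\delta>0$, and apply Lemma A.1 on a subdomain whose complement has measure less than $\delta/2$. After adding a constant, $|\bar w|\le C_\delta$ outside a set of measure $\delta$.

In the deep quench, take $v=u(1-u)$ and $\vartheta=[\mu]_1$ in (3.5). Here $|f'v|\lesssim f$ and $v^2\lesssim c_1c_2$, and $\gamma'v$ is comparable to $c_1c_2$. Thus $\int c_1c_2|\mu|\lesssim1$. On most of $O$ we have $c_i\ge1/2$, and there $|w_i|\le|\bar w|+2c_1c_2|\mu|$. This gives the claim.

At positive temperature, let $w_i^*$ be a median of $w_i$. Lemma 3.3 for $[w_i-w_i^*]_M$ shows that $|w_i-w_i^*|\le M$ outside a set of measure $O(M^{-2}+\rho)$. We can therefore find points $x^\pm\in\Omega^\pm$ at which $\bar w$ and both $w_i-w_i^*$ are $O(1)$, and $|c-c^\pm|\le j/4$. The two relations
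$$c(x^\pm)w_1^*+(1-c(x^\pm))w_2^*=O(1)$$
give $w_i^*=O(1)$, and the claim follows. ∎

From now on $M\ge\max(1,2M_0)$ is a large number. The implicit constants do not depend on it.

### 3.3. The capillary stress

Let $\lambda_B=\xi\cdot DB\,\xi$ be the normal stretching rate of $B$.

**Lemma 3.5.** *One has*
$$\int\mathbb T:DB=\int U\mathcal Lp_0-\int\lambda_B\frac{g\,\mathfrak d}{\sqrt\varepsilon}+O(\rho).$$

*Proof.* Since $\varepsilon|\nabla u|^2-\sigma|\nabla\phi|=\mathfrak d^2+g\mathfrak d/\sqrt\varepsilon$, estimate (2.3) gives
$$\int\mathbb T:DB=\sigma\int(\operatorname{div}B-\mathbf n\cdot DB\,\mathbf n)|\nabla\phi|-\int\lambda_B\frac{g\mathfrak d}{\sqrt\varepsilon}+O(\rho).$$
Let $\varrho=\partial_t\xi+(B\cdot\nabla)\xi+DB^{\mathsf T}\xi-\lambda_B\xi$. The function $\partial_ts+B\cdot\nabla s$ vanishes on $\Gamma$, so its gradient is normal there. Hence $\varrho=O(|s|)$. Moreover,
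$$\xi\cdot\varrho=\tfrac12(\partial_t+B\cdot\nabla)|\xi|^2+\lambda_B(1-|\xi|^2)=O(s^2).$$
It follows from (2.3) that $\int|\varrho\cdot\nabla\phi|\lesssim\rho$.

The field $\operatorname{div}(B\otimes\xi-\xi\otimes B)$ is divergence free. Therefore
$$
\int\phi\,\mathcal Lp_0=\sigma\int\nabla\phi\cdot(\partial_t\xi+B\operatorname{div}\xi)=\sigma\int\nabla\phi\cdot\big(\varrho+\xi\operatorname{div}B-(DB+DB^{\mathsf T})\xi+\lambda_B\xi\big).
$$
We conclude with (2.2), (2.3) and the expansion
$$\mathbf n\cdot DB\,\mathbf n=\mathbf n\cdot(DB+DB^{\mathsf T})\xi-\lambda_B+O(|\mathbf n-\xi|^2).\qquad∎$$

The last integral in Lemma 3.5 is linear in $\mathfrak d$, so (2.3) only bounds it by $\sqrt\rho$. The Euler–Lagrange equations give a better estimate.

**Lemma 3.6.** *One has*
$$\Big|\int\lambda_B\frac{g\,\mathfrak d}{\sqrt\varepsilon}\Big|\lesssim\frac D{M^2}+M\rho|\log\rho| .$$

*Proof.* Let $M'=2M+\|Q_1-Q_2\|_\infty$. Let $\Theta$ be a piecewise linear cutoff equal to $1$ on $[-M',M']$ and to $0$ outside $[-2M',2M']$. Put $\vartheta=\lambda_B\Theta(\mu)$. For any set $Z$, (2.3) gives
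$$\int_Z\frac{g|\mathfrak d|}{\sqrt\varepsilon}\lesssim\rho+\int_Ze\lesssim\rho+\int_Z|\nabla\phi| .\tag{3.10}$$
If $|\mu|>M'$, then $|q_i|>M$ for some $i$. By (3.9), it thus suffices to prove
$$\Big|\int\vartheta\frac{g\mathfrak d}{\sqrt\varepsilon}\Big|\lesssim M\rho|\log\rho| .\tag{3.11}$$

*Case 1: $g$ is Lipschitz.* Let $z$ be a fixed primitive of $1/g$ on $(u^-,u^+)$, and take $v=g\,[z]_L$ with $L\ge1$. Then
$$|v|+|(gv)'|\lesssim Lg,\qquad|v'|\lesssim L,\qquad gv'-g'v=g\mathbf 1_{|z|<L}.$$
From (3.5) and (3.6),
$$\int\vartheta\Big(\varepsilon v'|\nabla u|^2+\frac{gg'v}\varepsilon\Big)=O(ML\sqrt\varepsilon).$$
The bracket equals
$$v'\mathfrak d^2+(gv)'|\nabla u|+\mathbf 1_{|z|<L}\frac{g\mathfrak d}{\sqrt\varepsilon}.$$
The first term contributes $O(L\rho)$. In the second, replacing $|\nabla u|$ by $\xi\cdot\nabla u$ costs $O(L\rho)$ and leaves $-\int gv\operatorname{div}(\vartheta\xi)=O(L\sqrt\varepsilon)$. The same replacement and integration by parts give
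$$\int_{|z(u)|\ge L}|\nabla\phi|\lesssim\rho+\int_{u^-}^{u^+}g\,\mathbf 1_{|z|\ge L}\lesssim\rho+\exp(-L/C).$$
With $L=C|\log\rho|$, estimate (3.10) yields (3.11).

*Case 2: the obstacle case.* We first claim that
$$\int_{0<u<1}\frac{e^2}{c_1c_2}\lesssim\frac1\varepsilon .\tag{3.12}$$
For a smooth positive $z$ with zero normal derivative, an integration by parts gives
$$\int\frac{|\nabla z|^4}{z^2}=\int\frac{\operatorname{div}(|\nabla z|^2\nabla z)}{z},\qquad\text{hence}\qquad\int\frac{|\nabla z|^4}{z^2}\lesssim\int|D^2z|^2\le\int|\Delta z|^2 .$$
The last inequality uses the convexity of $\Omega$.

Let $u_r$ be the Neumann heat flow starting from $u$. It is an admissible competitor. Its $\mathbf W$-speed is controlled by the square roots of the Fisher informations of $u_r$ and $1-u_r$, and hence by $\|\Delta u_r\|_{L^2}^{1/2}$. By minimality, the derivative of $E(u_r)+\mathbf W^2(u_r,\bar u)/(2\tau')$ is nonnegative along a sequence $r\downarrow0$. Since $\mathcal D\lesssim1$, along this sequence
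$$\varepsilon\|\Delta u_r\|_{L^2}^2\le\frac{2b}\varepsilon\|\nabla u_r\|_{L^2}^2+C\|\Delta u_r\|_{L^2}^{1/2}.$$
Thus $\|\Delta u_r\|_{L^2}^2\lesssim\varepsilon^{-3}$. Fatou's lemma gives $\int_{0<u<1}|\nabla u|^4/(c_1c_2)\lesssim\varepsilon^{-3}$, and (3.12) follows because $f=bc_1c_2$.

Now use Lemma 2.1 with $\ell=\varepsilon^{3/4}$. Let $\omega$ be the sum of those $\omega_l$ for which $X_l\le\ell^{d-1}$, and set
$$z=\omega(y)\,\zeta_1(s)\,[s-h_\ell(y)]_{2\ell}.$$
Then $|z|\le2\ell$ and $|\nabla z|\lesssim1$. Test (3.4) with the compactly supported Lipschitz field $\vartheta z\nabla s$. Note that $e=0$ a.e. on $\{c_1c_2=0\}$. By (3.6) and (3.12),
$$
\Big|\int\vartheta\,\mathbb T\nabla s\cdot\nabla z\Big|\lesssim\ell\int\big(M|\nabla u|+e+e|\nabla\mu|\big)\lesssim M\varepsilon^{1/4}.\tag{3.13}
$$

Call a column good if $\omega=1$, $X\le\sigma/2$, $|h|\le r_0/2$ and $|h-h_\ell|\le\ell$. By Lemma 2.1 and Chebyshev's inequality, the other columns have measure $O(\rho)$, so they carry energy $O(\rho)$.

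On a good column, $a\lesssim\int f\,ds\lesssim\varepsilon$, because $\phi(1-\phi)\lesssim f$. Hence there are $s_-\in(h-\ell,h)$ and $s_+\in(h,h+\ell)$ with
$$\phi(s_+)-\phi(s_-)\ge1-C\varepsilon/\ell .$$
The energy of this column outside $\{|s-h_\ell|<2\ell\}$ is therefore at most $X+C\varepsilon^{1/4}$. If $Z$ is the union of these windows over the good columns, we obtain $\int_{\Omega\setminus Z}e\lesssim\rho$.

On $Z$ we have $\nabla z=\nabla s-\nabla h_\ell$ with $\nabla h_\ell\perp\nabla s$. Thus
$$
\mathbb T\nabla s\cdot\nabla z=-\frac{g\mathfrak d}{\sqrt\varepsilon}-\frac{\mathfrak d^2}2+O\big(e|\mathbf n-\nabla s|^2+e|\nabla h_\ell|^2\big)\quad\text{on }Z .
$$
Good columns have bounded energy. By (2.3) and Lemma 2.1, the last two terms therefore have integral $O(\rho)$. Now (3.10) and (3.13) give (3.11). ∎

### 3.4. The comparison fluxes

Define
$$
J_i=-m_ik\big(c_i^+\phi\nabla P_i^++c_i^-(1-\phi)\nabla P_i^-\big),\qquad I_i(z)=\int J_i\cdot\nabla z-\int c_i\operatorname{div}(zB).
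$$
For the limit configuration, the functional corresponding to $I_i$ vanishes identically by (1.2).

**Lemma 3.7.** *For $M$ large, $\ |I_1(q_1)+I_2(q_2)|\lesssim D/M+M\rho$.*

*Proof.* Write $q_i=q_i'+q_i''$ with $q_i'=[q_i]_M$.

*The bounded part.* Let $\bar I_i$ be $I_i$ with $\bar c_i$ in place of $c_i$. By (3.7), $|c_i-\bar c_i|^2/c_i\lesssim|c_i-\bar c_i|$. Hence
$$|I_i(q_i')-\bar I_i(q_i')|\lesssim M\rho+\sqrt{\rho D}.$$
Let $\psi$ be given by Lemma 3.3 for $q_i'$. Then $|\bar I_i(\psi)|\lesssim M\rho$. In the deep quench, this follows from that lemma and $\operatorname{div}B=0$. At positive temperature, $\psi$ is constant, $\int c_i^*\operatorname{div}B=0$, and $\operatorname{div}B$ vanishes near $\Gamma$.

Put $z=q_i'-\psi$ and $A^\pm=-c_i^\pm(m_i\nabla P_i^\pm+B)$. An integration by parts gives
$$
\bar I_i(z)=-\int z\,(A^+-A^-)\cdot\nabla\phi+m_i\int zk\big(c_i^+\phi\,\Delta P_i^++c_i^-(1-\phi)\Delta P_i^-\big)+O\Big(M\int|\nabla k|\Big).
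$$
The function $c_i^\pm\Delta P_i^\pm$ vanishes in $\Omega^\pm$ and is $O(|s|)$ elsewhere. So the second term is $O(M\mathcal E_2)$. By (1.2), $A^+-A^-$ is tangent to $\Gamma$, and thus
$$|(A^+-A^-)\cdot\mathbf n|\lesssim|\mathbf n-\xi|+|s| .$$
By (2.3) and Lemma 3.3, the first term is $O\big(\sqrt\rho\,(D+M^2\rho)^{1/2}\big)$. Altogether, $|I_i(q_i')|\lesssim D/M+M\rho$.

*The unbounded part.* By (3.9),
$$\int c_i|\nabla q_i''|\lesssim\sqrt D\Big(\frac D{M^2}+\rho\Big)^{1/2}\lesssim\frac DM+M\rho .\tag{3.14}$$
Since $|J_i|\lesssim c_i$, it only remains to estimate $\int R\operatorname{div}B$, where $R=c_1q_1''+c_2q_2''$. This integral vanishes in the deep quench, so assume that the temperature is positive.

Let $\bar\mu=Q_1-Q_2+q_1'-q_2'=O(M)$ and $\beta=kc-\bar c_1$. Then $\|\beta\|_{L^2}\lesssim\sqrt\varepsilon$ and $|\nabla(c-\beta)|\lesssim e$. Moreover $c_1c_2\gtrsim1$ wherever $\beta\ne0$. By (3.4),
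$$
\nabla R=\operatorname{div}(\mathbb T-\bar\mu\beta I)+\sum_ic_i\nabla q_i''-\bar\mu\nabla(c-\beta)+\beta\nabla\bar\mu .
$$
Let $O$ be a component of $\{|s|>r_0/2\}$. Let $O'\Subset O$ be a smooth connected open set containing $O\cap\operatorname{supp}(\operatorname{div}B)$. By (2.3), $\int_Oe\lesssim\rho$. Together with (3.14), this shows that Lemma A.1 applies with $\mathfrak m\lesssim D/M+M\rho$.

For $M$ large, (3.9) implies that $R=0$ on at least half of $O'$. The weak-type bound of Lemma A.1 then forces $|R_0|\lesssim\mathfrak m$. Its second bound gives $|\int_OR\operatorname{div}B|\lesssim\mathfrak m$. ∎

*Proof of Proposition 3.1.* Let $G=\chi_Y\nabla P_i^++(1-\chi_Y)\nabla P_i^-$. The field $m_ic_iG+J_i$ is both $O(c_i)$ and $O(|c_i-\bar c_i|+|\phi-\chi_Y|)$. With (3.1) and (3.2), this gives
$$\int\frac{|m_ic_i\nabla Q_i+J_i|^2}{c_i}\lesssim\rho .$$
By (3.4), $\sum_i\int c_i\operatorname{div}(w_iB)=\int\mathbb T:DB$. Expanding $\mathcal D$ with $w_i=Q_i+q_i$, we find
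$$
\frac{\mathcal D}2=\frac D2+\sum_i\frac{m_i}2\int c_i|\nabla Q_i|^2+\int U\operatorname{div}(QB)-\int\mathbb T:DB-\sum_iI_i(q_i)+O(\sqrt{\rho D}).
$$
Apply Lemmas 3.5–3.7, and fix $M$ so large that the error terms containing $D$ are absorbed by $D/2$. ∎

## 4. Convergence towards the smooth solution

### 4.1. Interpolation between two steps

We recall the properties of displacement interpolation that we need [20, Chs. 5 and 7]. Let $(c_{i,\lambda})_{0\le\lambda\le1}$ interpolate between two densities bounded by $1$ in the convex set $\Omega$. Then $c_{i,\lambda}\le1$, and $\lambda\mapsto\|c_{i,\lambda}\|_{L^2}^2$ is convex. For $\varphi\in H^1(\Omega)$ and $\lambda'\in[0,1]$,
$$
\Big|\int\varphi\,(c_{i,\lambda'}-c_{i,0})\Big|\le W_2(c_{i,0},c_{i,1})\Big(\int_0^1\!\!\int c_{i,\lambda}|\nabla\varphi|^2\,dx\,d\lambda\Big)^{1/2}.\tag{4.1}
$$

**Lemma 4.1.** *If $E(u)+E(u')\lesssim1$ and $\mathbf W^2(u,u')\lesssim\tau$, then the interpolants from $c_i$ to $c_i'$ satisfy $\|c_{i,\lambda}-c_i\|_{L^2}\lesssim\tau^{1/8}$.*

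*Proof.* We claim that $|\int\varphi(c_{i,\lambda}-c_i)|\lesssim\tau^{1/4}$ for $\varphi\in\{c_i,c_i'\}$. If $\tau\le\varepsilon^2$, this follows from (4.1) and $\|\nabla\varphi\|_{L^2}\lesssim\varepsilon^{-1/2}$.

Otherwise, by (2.2), $\varphi$ lies within $O(\tau^{1/4})$ in $L^2$ of a function bounded in $BV\cap L^\infty$. Mollifying that function at scale $\sqrt\tau$ costs $O(\sqrt\tau)$ in $L^1$ and produces a gradient of size $O(\tau^{-1/4})$ in $L^2$. The claim again follows from (4.1).

The claim with $\lambda=1$ gives $\|c_i'\|_{L^2}^2\le\|c_i\|_{L^2}^2+C\tau^{1/4}$. By convexity,
$$\|c_{i,\lambda}-c_i\|_{L^2}^2=\|c_{i,\lambda}\|_{L^2}^2-\|c_i\|_{L^2}^2-2\int c_i(c_{i,\lambda}-c_i)\lesssim\tau^{1/4}.\qquad∎$$

For $\tau'\in(0,\tau]$, let $\tilde u_{\tau'}$ minimize $E+\mathbf W^2(\cdot,u^n)/(2\tau')$, with $\tilde u_\tau=u^{n+1}$. De Giorgi's identity [3, Theorem 3.1.4] states that
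$$
E(u^{n+1})+\frac{\mathbf W^2(u^{n+1},u^n)}{2\tau}+\int_0^\tau\frac{\mathbf W^2(\tilde u_{\tau'},u^n)}{2\tau'^2}\,d\tau'=E(u^n).\tag{4.2}
$$
In particular, $\sum_n\mathbf W^2(u^{n+1},u^n)\lesssim\tau$.

### 4.2. The one-step inequality

**Lemma 4.2.** *Let $t=n\tau$ and $t'=t+\tau\le T$, and write $u=u^n$, $u'=u^{n+1}$. Assume that $\rho$ is small and that $\mathcal E(t,u)$, $\varepsilon^{1/4}$ and $\tau^{1/8}$ are at most $\rho$. Let $H$ minimize $\mathcal G(t,u,\cdot)$ on $\mathcal K(\rho)$. Then $\mathcal E(t',u')\lesssim\rho$, and*
$$\mathcal G(t',u',H)-\mathcal G(t,u,H)\le C\big(\tau\rho|\log\rho|+\mathbf W^2(u',u)\big).$$

*Proof.* All functions of time are evaluated at $t$ unless stated otherwise. We have $E(\tilde u_{\tau'})\le E(u)$, and Lemma 4.1 shows that the concentrations of $\tilde u_{\tau'}$ and $u$ differ by $O(\rho)$ in $L^2$. Together with Lemma 2.2, this shows that every $\tilde u_{\tau'}$ satisfies (3.1). It also gives $\mathcal E(t',u')\lesssim\rho$.

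Since $|\nabla Q_i|^2\lesssim1+|\nabla H|^2$, exchanging any of the interpolated concentrations for $c_i$ in the integrals below costs $O(\rho)$. Proposition 3.1 and (4.2) therefore give
$$
E(u')-E(u)+\frac{\mathbf W^2(u',u)}{2\tau}\le\tau\Big(\int U\mathcal Lp_0-\int U\operatorname{div}(QB)-\sum_i\frac{m_i}2\int c_i|\nabla Q_i|^2+C\rho|\log\rho|\Big).\tag{4.3}
$$

Let $\varphi=(1-\Delta)^{-4}(U-\chi)$ on $\mathbb R^d$. Then $\|\varphi\|_{C^2}\lesssim\mathcal N^{1/2}\lesssim\sqrt\rho$. Expanding the square and using (4.1),
$$
\mathcal N(t',u')-\mathcal N(t,u)=2\int\varphi(U'-U)-2\tau\int_\Gamma V\varphi+O\big(\tau^2+\mathbf W^2(u',u)\big).\tag{4.4}
$$
By (3.2), $\|c_1\nabla Q_1-c_1^*\nabla P_1\|_{L^1}\lesssim\sqrt\rho$. Hence (1.2) gives
$$-m_1\int c_1\nabla Q_1\cdot\nabla\varphi=j\int_\Gamma V\varphi+O(\rho).$$
Apply (4.1) to $Q_1-2A\varphi/j$ for the first species and to $Q_2$ for the second. Young's inequality yields
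$$
-\int(Q-2A\varphi)(U'-U)\le\frac{\mathbf W^2(u',u)}{2\tau}+\tau\Big(\sum_i\frac{m_i}2\int c_i|\nabla Q_i|^2+2A\int_\Gamma V\varphi+C\rho\Big).\tag{4.5}
$$

Let $\mathcal F=\mathcal G-A\mathcal N$. By (2.4) and (3.3),
$$\mathcal F(t,u',H)-\mathcal F(t,u,H)=E(u')-E(u)-\int Q(U'-U).\tag{4.6}$$
We now let time vary with $u'$ and $H$ fixed. The set $\{Y>0\}$ has bounded perimeter and is moved by smooth diffeomorphisms. Hence $\|U'-\chi_Y\|_{L^1}\lesssim\rho$ throughout $[t,t']$, and
$$|\partial_t\mathcal R|\lesssim\int|U'-\chi_Y|\,(1+|\nabla H|)\lesssim\rho .$$
With (2.1), this gives
$$
\mathcal F(t',u',H)-\mathcal F(t,u',H)=\tau\Big(-\int U\partial_t(p_0+p_1)+\int\chi\,\mathcal Lp_1+O(\rho)\Big).\tag{4.7}
$$

Consider the part of $\int U\operatorname{div}(QB)$ that comes from the last two terms of (3.3). Replacing $U$ by $\chi_Y$ there costs $O(\rho)$ and leaves $\int\operatorname{div}((\nu+\Lambda)Y_+B)=0$. So
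$$\int U\operatorname{div}(QB)=\int U\operatorname{div}\big((p_0+p_1)B\big)+O(\rho).$$
Combining this with (4.3)–(4.7), we obtain
$$
\mathcal G(t',u',H)-\mathcal G(t,u,H)\le-\tau\int(U-\chi)\mathcal Lp_1+C\tau\rho|\log\rho|+C\,\mathbf W^2(u',u).
$$
Since $p_1$ vanishes on $\Gamma$, (2.1) gives $\mathcal Lp_1=O(|s|)$. The remaining integral is thus $O(\mathcal E_2+\sqrt\varepsilon)=O(\rho)$. ∎

### 4.3. Proof of the main result

*Proof of Theorem 1.2.* Put $\eta_0=\mathcal E(0,u^0)+\varepsilon^{1/4}+\tau^{1/8}$. By (2.2) and $\int\chi p_0=\sigma|\Gamma|$, we have $\eta_0\lesssim\eta^{1/8}$. For a constant $C_*\ge1$ to be chosen, define
$$\rho_0=C_*\eta_0,\qquad\rho_{n+1}=\rho_n+C_*\tau\rho_n|\log\rho_n| .$$
Comparison with the differential equation $\rho'=C_*\rho|\log\rho|$ shows that, for $\eta$ small and $n\tau\le T$,
$$\rho_n\le\rho_0^{\,\exp(-C_*T)} .\tag{4.8}$$

We prove by induction that $\mathcal E(n\tau,u^n)\le\rho_n$. This holds for $n=0$. Let
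$$\mathcal G_n=\min_{H\in\mathcal K(\rho_n)}\mathcal G(n\tau,u^n,H).$$
Lemma 2.3 gives $\mathcal G_0\le C\eta_0$. Assume the claim up to $n$. The sets $\mathcal K(\rho_l)$ increase with $l$, so the minimizer at one step is admissible at the next. Summing Lemma 4.2 over the steps gives
$$\mathcal G_{n+1}\le C\Big(\eta_0+\sum_{l\le n}\tau\rho_l|\log\rho_l|\Big).$$
Lemma 4.2 also shows that $\mathcal E((n+1)\tau,u^{n+1})$ is small. By Lemma 2.3, it satisfies the same bound as $\mathcal G_{n+1}$, with a constant that does not depend on $C_*$. We choose $C_*$ larger than this constant, and then $\eta_*$ small. This closes the induction.

Finally, (2.2) and (2.3) give
$$\|c-c_1^*\|_{L^1}\lesssim\mathcal E^{1/2}+\sqrt\varepsilon,\qquad E(u)-\sigma|\Gamma|=\mathcal E_1+\int(\phi-\chi)p_0=O(\mathcal E^{1/2}).$$
The theorem follows from (4.8). ∎

*Proof of Corollary 1.3.* Let $\tau\to0$ in Theorem 1.2, after decreasing $\eta_*$ if necessary. The $L^1$ estimate passes to the limit. So does the upper bound on the energy, by lower semicontinuity. The lower bound follows from $E(u)\ge\int\phi p_0$, (2.2) and the $L^1$ estimate. ∎

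## Appendix A. Pressures generated by an integrable stress

**Lemma A.1.** *Let $O'\Subset O$ be bounded open sets, with $O'$ smooth and connected. Let $R\in L^1(O)$ satisfy $\nabla R=\operatorname{div}\mathbb S+\mathbf F$, and put $\mathfrak m=\|\mathbb S\|_{L^1(O)}+\|\mathbf F\|_{L^1(O)}$. There is a number $R_0$ such that*
$$
\sup_{\lambda>0}\lambda\,\big|O'\cap\{|R-R_0|>\lambda\}\big|\le C\mathfrak m,\qquad\Big|\int(R-R_0)\varphi\Big|\le C\mathfrak m\|\varphi\|_{C^1}\quad\text{for }\varphi\in C_c^\infty(O').
$$
*The constant $C$ depends only on $O$ and $O'$.*

*Proof.* Extend $\mathbb S$ and $\mathbf F$ by zero. With the Newtonian potential, define the distribution
$$R_1=\Delta^{-1}\operatorname{div}(\operatorname{div}\mathbb S+\mathbf F).$$
For $\varphi\in C_c^\infty(O)$ we have $\|\Delta^{-1}\varphi\|_{C^2(O)}\le C\|\varphi\|_{C^1}$. Hence $|\langle R_1,\varphi\rangle|\le C\mathfrak m\|\varphi\|_{C^1}$.

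The difference $R-R_1$ is harmonic in $O$. Its gradient equals $\operatorname{div}\mathbb S+\mathbf F-\nabla R_1$, which is a distribution of order two and of size $C\mathfrak m$. By the mean value property, this gradient is bounded by $C\mathfrak m$ on $O'$. So $R-R_1=R_0+O(\mathfrak m)$ on $O'$, for some constant $R_0$. This proves the second estimate.

In particular, $R_1$ is locally integrable in $O$. By the Calderón–Zygmund weak $(1,1)$ inequality, its mollifications are bounded by $C\mathfrak m$ in weak $L^1(O')$. They converge almost everywhere, so the same bound holds for $R_1$. This proves the first estimate. ∎
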